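\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\hyp}{{}_2F_1}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{Optimal prediction for positive self-similar Markov processes with arbitrary jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of stopping a positive self-similar Markov process as close as possible to the time of its global supremum or infimum. Baurdoux, Kyprianou and Ott~\cite{BKO} solved it for processes with one-sided jumps under a moment condition. We remove both assumptions. The optimal threshold and the value function are expressed through a two-sided exit problem for the process started from an independent copy of its own extremum. For the infimum, a threshold rule is always optimal. For the supremum, we give necessary and sufficient conditions for the value to be finite and for it to be attained. In the presence of positive jumps, both can hold even though the time of the supremum has infinite mean. As applications, we find explicit analogues of the golden ratio rule for stable processes conditioned to stay positive and for the three-dimensional Cauchy process.
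\end{abstract}

\section{Introduction}
The time at which a process reaches its overall maximum depends on the entire path. Finding a stopping time that approximates it is a basic problem of optimal prediction, studied for Brownian motion, diffusions and L\'evy processes in, among others, \cite{GPS,Urusov,dTP,GHP,BvS}. In this paper we solve the problem, and its counterpart for the minimum, for all positive self-similar Markov processes (pssMps).

Let $X$ be a pssMp with index $\alpha>0$, filtration $\mathbb{G}=\{\mathcal{G}_t:t\geq0\}$ and laws $P_x$, $x>0$. Thus $X$ is a standard Markov process on $[0,\infty)$, absorbed at $\zeta:=\inf\{t>0:X_t=0\}$, and for every $c>0$ the process $\{cX_{c^{-\alpha}t}:t\geq0\}$ has law $P_{cx}$ under $P_x$. Write $\overline X$ and $\underline X$ for its running supremum and infimum, and set
\[
\Theta:=\inf\{t<\zeta:\overline X_t=\overline X_{\zeta-}\}\wedge\zeta,\qquad
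\hat\Theta:=\inf\{t<\zeta:\underline X_t=\underline X_{\zeta-}\}\wedge\zeta .
\]
The two problems are
\begin{equation}\label{problems}
\inf_\tau E_x\big[|\Theta-\tau|-\Theta\big]\qquad\text{and}\qquad\inf_\tau E_x\big[|\hat\Theta-\tau|-\hat\Theta\big],
\end{equation}
where $\tau$ runs over the integrable $\mathbb G$-stopping times. Subtracting the target time makes them meaningful when it has infinite mean. We study them in the respective classes
\[
\mathcal D:=\{X:\overline X_{\zeta-}<\infty\text{ a.s.}\},\qquad\hat{\mathcal D}:=\{X:\underline X_{\zeta-}>0\text{ a.s.}\}.
\]
Outside these classes the target time is almost surely equal to $\zeta$, and there is nothing to predict.

Glover, Hulley and Peskir~\cite{GHP} solved the second problem for transient diffusions. For the three-dimensional Bessel process their rule is to stop when $(X_t-\underline X_t)/\underline X_t$ reaches the golden ratio. The closest work to ours is that of Baurdoux, Kyprianou and Ott~\cite{BKO}. Let $\psi$ be the Laplace exponent of the L\'evy process $\xi$ associated with $X$ by the Lamperti transformation. They solve the first problem when $X$ has no positive jumps and $\psi(\alpha)<0$. They solve the second when $\xi$ has no negative jumps and $\psi(\alpha)<\infty$, with $\psi(\alpha)<0$ if $\xi$ is killed. Their solutions are written in terms of scale functions, and so depend on the jumps being one-sided. The later papers \cite{CvS,BP} on related prediction problems also assume one-sided jumps. For a L\'evy process with jumps of both signs, Baurdoux and van Schaik~\cite{BvS} proved that a threshold rule is optimal when the time of the supremum has finite mean. They give an equation for the threshold when the process is spectrally negative or irregular downwards.

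Our solution needs no assumption on the jumps or on $\psi$. Let $M$ be an independent copy of $\overline X_{\zeta-}$ under $P_1$, let $T_K$ be the exit time of the process $MX$ from $(1,K]$, and put
\[
G(K):=E_1\big[X_{T_K}^\alpha;\ MX_{T_K}>1\big],\qquad K\geq1 .
\]
We prove that the first problem has a finite value if and only if $G(K)\leq1/2$ for some $K$. If $K^*$ is the smallest such $K$, then
\[
\tau^*=\inf\{t\geq0:\overline X_t\geq K^*X_t\}
\]
is optimal when it is integrable, and otherwise no stopping time is optimal. Unless $\xi$ is a compound Poisson process, the value is $-2x^\alpha E_1[T_{K^*}]$. The same description holds for the infimum, where the value is always finite and attained. The condition $\psi(\alpha)<0$ of~\cite{BKO} turns out to be necessary when there are no positive jumps, but not in general.

The reformulation and the time change in Sections~\ref{sec_main} and~\ref{sec_reduction} follow \cite{GHP,BKO}. The new arguments are in Section~\ref{sec_one}. There, scale functions and smooth fit are replaced by an identity that compares the cost of an arbitrary stopping time with a two-sided exit problem. It rests on the classical duality between reflection and absorption~\cite{Siegmund}. Section~\ref{sec_proofs} completes the proofs and Section~\ref{sec_examples} contains examples.

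\section{Preliminaries}
\subsection{Killed L\'evy processes}\label{sec_levy}
Let $\xi$ be a L\'evy process started at $0$, with L\'evy measure $\Pi$, sent to $-\infty$ at an independent exponential time $\mathbf e$ of rate $q\geq0$. The term ``compound Poisson'' will refer to the process before killing. The overall supremum $\overline\xi_\infty$ is almost surely finite if $q>0$, if $\xi$ drifts to $-\infty$, or if $\xi\equiv0$. Otherwise it is almost surely infinite. If it is positive with positive probability, then it is unbounded, by the Markov property.

For $\beta\in\R$ let
\[
\psi(\beta):=\log\E[\e^{\beta\xi_1};1<\mathbf e]\in(-\infty,\infty].
\]
This is finite exactly when $\int_{|z|>1}\e^{\beta z}\Pi({\rm d}z)<\infty$. In that case there is a law $\P^\beta$ under which $\xi$ is an unkilled L\'evy process with exponent $\psi(\beta+\cdot)-\psi(\beta)$, and
\begin{equation}\label{esscher}
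\E[\e^{\beta\xi_\sigma};B,\sigma<\mathbf e]=\E^\beta[\e^{\psi(\beta)\sigma};B,\sigma<\infty]
\end{equation}
for stopping times $\sigma$ of $\xi$ and events $B$ determined by time $\sigma$; see Section~3.3 of~\cite{Kyp}. Suppose that $\beta>0$, $0\leq\psi(\beta)<\infty$ and $\P(\overline\xi_\infty>0)>0$. Then $\psi$ is convex and non-constant on $[0,\beta]$ with $\psi(0)\leq\psi(\beta)$. Hence $\psi'(\beta-)>0$, and $\xi$ drifts to $+\infty$ under $\P^\beta$.

We shall also use the following fact, which is Lemma~2 of~\cite{BvS} when $q=0$.

\begin{lem}\label{lem_atoms}
If $\overline\xi_\infty<\infty$ and $\xi$ is not compound Poisson, then the law of $\overline\xi_\infty$ has no atoms in $(0,\infty)$.
\end{lem}
\begin{proof}
This law is a multiple of the renewal measure of the ascending ladder height process. If $0$ is regular for $(0,\infty)$, that process is strictly increasing, so its renewal measure has no atoms. Otherwise $0$ is regular for $(-\infty,0)$, and the descending renewal measure $\hat{\mathcal U}$ has no atoms for the same reason. In that case $\overline\xi_\infty$ is a geometric sum of ladder heights. Their law is proportional to $\int\hat{\mathcal U}({\rm d}z)\Pi(z+{\rm d}x)$ on $x>0$ (Theorem~7.8 of~\cite{Kyp}), which has no atoms.
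\end{proof}

\subsection{Reflection and absorption}\label{sec_duality}
For $y\geq0$ let $Y^y_t:=(y\vee\overline\xi_t)-\xi_t$, so that $Y^y_t=\infty$ for $t\geq\mathbf e$. By time reversal (Lemma~3.4 of~\cite{Kyp}), the pairs $(\xi_t,\overline\xi_t-\xi_t)$ and $(\xi_t,-\underline\xi_t)$ have the same law on $\{t<\mathbf e\}$. Hence, for $z>0$ and Borel $\varphi\geq0$,
\begin{equation}\label{duality}
\E[\varphi(\xi_t);\ Y^y_t<z]=\E[\varphi(\xi_t);\ z+\xi_t>y,\ z+\underline\xi_t>0].
\end{equation}
Quasi-left-continuity, applied to the first times at which $z+\xi\leq1/n$, shows that almost surely $z+\underline\xi_t>0$ if and only if $z+\xi_u>0$ for all $u\leq t$.

\subsection{The Lamperti transformation}
By Lamperti's theorem~\cite{Lamperti} (see also Theorem~13.1 of~\cite{Kyp}), there is a possibly killed L\'evy process $\xi$, whose law does not depend on $x$, such that under $P_x$
\begin{equation}\label{lamperti}
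X_{x^\alpha I_u}=x\e^{\xi_u},\qquad\zeta=x^\alpha I_\infty,\qquad\text{where }I_u:=\int_0^{u\wedge\mathbf e}\e^{\alpha\xi_t}\dd t .
\end{equation}
Every pair $(\xi,\alpha)$ arises in this way. Let $\hat\xi$ equal $-\xi$ before $\mathbf e$ and $-\infty$ from then on. Then $X\in\mathcal D$ if and only if $\xi$ has a finite supremum, and $X\in\hat{\mathcal D}$ if and only if $\hat\xi$ has one.

\section{Reformulation of problems and main results}\label{sec_main}
\subsection{Predicting the time of the maximum}
Let $X\in\mathcal D$. Let $M$ be independent of $X$, with the law of $\overline X_{\zeta-}$ under $P_1$, and put $F(w):=1-2P_1(M>w)$ for $w\geq1$. The first step is standard; compare \cite{Urusov,GHP,BKO}.

\begin{lem}\label{lem_rewrite}
For every integrable stopping time $\tau$,
\[
E_x\big[|\Theta-\tau|-\Theta\big]=E_x\Big[\int_0^{\tau\wedge\zeta}F(\overline X_t/X_t)\dd t\Big]+E_x[(\tau-\zeta)^+].
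\]
\end{lem}
\begin{proof}
We have $|\Theta-\tau|-\Theta=\int_0^\tau(1-2\cdot1_{\{\Theta>t\}})\dd t$ and $\Theta\leq\zeta$. On $\{t<\zeta\}$, the event $\{\Theta>t\}$ occurs when $X$ exceeds $\overline X_t$ after time $t$. By the Markov property and scaling, its conditional probability given $\mathcal G_t$ is $P_1(M>w)$ at $w=\overline X_t/X_t$. Now apply Fubini's theorem.
\end{proof}

The first infimum in~\eqref{problems} is therefore $v(x,x)$, where
\begin{equation}\label{problem_max}
v(x,s):=\inf_\tau E_x\Big[\int_0^{\tau}F\big((s\vee\overline X_t)/X_t\big)\dd t\Big],\qquad0<x\leq s,
\end{equation}
and $\tau$ runs over the integrable stopping times with $\tau\leq\zeta$. For $K,w\geq1$ define
\begin{gather*}
\tau_K:=\inf\{t\geq0:s\vee\overline X_t\geq KX_t\},\qquad T_K:=\inf\{t\geq0:MX_t\notin(1,K]\},\\
G(K):=E_1\big[X_{T_K}^\alpha;\ MX_{T_K}>1\big],\qquad U_K(w):=E_1\Big[\int_0^{T_K}1_{\{MX_t>w\}}\dd t\Big].
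\end{gather*}
The function $G$ may take the value $\infty$, and $G(1)=P_1(M>1)$. The quantity $U_K(w)$ is finite and non-decreasing in $K$. Our main result is the following.

\begin{theorem}\label{thm_max}
Let $X\in\mathcal D$ and $0<x\leq s$. If $G(K)>1/2$ for all $K\geq1$, then $v(x,s)=-\infty$. Otherwise
\[
K^*:=\min\{K\geq1:G(K)\leq1/2\}
\]
exists and $v(x,s)$ is finite. If $K^*=1$, then $v=0$ and $\tau=0$ is optimal. If $K^*>1$, the following statements hold.
\begin{enumerate}
\item The function $G$ is finite and non-increasing on $(1,K^*]$, and
\begin{equation}\label{value_general}
v(x,s)=-2x^\alpha\big(\lambda U_{K^*}(s/x)+(1-\lambda)U_{K^*-}(s/x)\big),
\end{equation}
where $\lambda$ is the smallest number in $[0,1]$ with $\lambda G(K^*)+(1-\lambda)G(K^*-)=1/2$. Unless $\xi$ is compound Poisson, this reduces to
\begin{equation}\label{value_simple}
G(K^*)=\tfrac12,\qquad v(x,s)=-2x^\alpha U_{K^*}(s/x).
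\end{equation}
\item For $K<K^*$ the time $\tau_K$ is integrable, and its cost tends to $v(x,s)$ as $K\uparrow K^*$. The time $\tau^*:=\tau_{K^*}$ has mean
\begin{equation}\label{mean_tau}
E_x[\tau^*]=x^\alpha\lim_{K\uparrow K^*}\frac{U_{K^*}(s/x)-U_K(s/x)}{G(K)-G(K^*)}\in[0,\infty].
\end{equation}
If this is finite, then $\tau^*$ is the smallest optimal stopping time in~\eqref{problem_max}. If it is infinite, there is no optimal stopping time.
\item The mean in~\eqref{mean_tau} is finite whenever $\inf_KG(K)<1/2$.
\end{enumerate}
Finally, if $\psi(\alpha)<0$, then $G(K)\to0$ as $K\to\infty$, so $K^*$ exists and $\tau^*$ is optimal.
\end{theorem}

\begin{rem}
Allowing non-integrable stopping times does not change the value in~\eqref{problems}. The function $\ell(t):=|\Theta-t|-\Theta$ is convex with $\ell(0)=0$, so $\ell(\tau\wedge n)\leq\ell(\tau)^+$. By Fatou's lemma, $E_x[\ell(\tau)]\geq\limsup_nE_x[\ell(\tau\wedge n)]\geq v(x,x)$ whenever the left-hand side is defined.
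\end{rem}

The next theorem compares our criterion with the condition $\psi(\alpha)<0$.

\begin{theorem}\label{thm_range}
Fix $\xi$ with $\overline\xi_\infty<\infty$ and $\P(\overline\xi_\infty>0)>0$. Let $\mathcal I$ be the set of indices $\alpha>0$ for which $v$ is finite.
\begin{enumerate}
\item If $\alpha\in\mathcal I$, then $(0,\alpha]\subset\mathcal I$. If $\psi(\alpha)=\infty$, then $\alpha\in\mathcal I$ if and only if $\P(\overline\xi_\infty>0)\leq1/2$.
\item If $\xi$ has no positive jumps, then $\mathcal I=\{\alpha>0:\psi(\alpha)<0\}$.
\item Suppose that $q=0$, that $\xi$ has positive jumps but no negative ones, and that $\psi(\gamma)=0$ and $\psi(\gamma+\varepsilon)<\infty$ for some $\gamma,\varepsilon>0$. Then there is $\delta>0$ such that, for all $\alpha\in[\gamma,\gamma+\delta]$, the value is finite and $\tau^*$ is optimal, although $E_x[\Theta]=\infty$.
\end{enumerate}
\end{theorem}

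Corollary~\ref{cor_exp} gives a process $\xi$ for which the value is attained, finite but not attained, or equal to $-\infty$, depending on $\alpha$.

\subsection{Predicting the time of the minimum}
Let $X\in\hat{\mathcal D}$. Let $\hat M$ be independent of $X$, with the law of $\underline X_{\zeta-}$ under $P_1$, and put $\hat F(w):=1-2P_1(\hat M<1/w)$. As in Lemma~\ref{lem_rewrite}, the second infimum in~\eqref{problems} is $\hat v(x,x)$, where
\begin{equation}\label{problem_min}
\hat v(x,i):=\inf_\tau E_x\Big[\int_0^{\tau}\hat F\big(X_t/(i\wedge\underline X_t)\big)\dd t\Big],\qquad0<i\leq x,
\end{equation}
again over integrable $\tau\leq\zeta$. For $K,w\geq1$ let $\hat T_K:=\inf\{t\geq0:\hat MX_t\notin[1/K,1)\}$ and
\[
\hat G(K):=E_1\big[X_{\hat T_K}^\alpha;\ \hat MX_{\hat T_K}<1\big],\qquad\hat U_K(w):=E_1\Big[\int_0^{\hat T_K}1_{\{\hat MX_t<1/w\}}\dd t\Big].
\]

\begin{theorem}\label{thm_min}
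For every $X\in\hat{\mathcal D}$, the number $\hat K^*:=\min\{K\geq1:\hat G(K)\leq1/2\}$ exists, and
\[
\hat\tau^*:=\inf\{t\geq0:X_t\geq\hat K^*(i\wedge\underline X_t)\}\wedge\zeta
\]
is integrable and is the smallest optimal stopping time in~\eqref{problem_min}. If $\hat K^*=1$, then $\hat v=0$. If $\hat K^*>1$, then $\hat v(x,i)$ is given by~\eqref{value_general} with $\hat G,\hat U,\hat K^*,x/i$ in place of $G,U,K^*,s/x$. Unless $\xi$ is compound Poisson, this reduces to
\[
\hat G(\hat K^*)=\tfrac12,\qquad\hat v(x,i)=-2x^\alpha\hat U_{\hat K^*}(x/i).
\]
\end{theorem}

\section{Reduction to a one-dimensional problem}\label{sec_reduction}
We use the time change of~\cite{BKO}, but not the subsequent change of measure, which would require $\psi(\alpha)<\infty$. Fix $x>0$ and let $\mathbb H$ be the filtration $\mathcal H_u:=\mathcal G_{x^\alpha I_u}$. By the strong Markov property and scaling, $\xi$ is a killed L\'evy process with respect to $\mathbb H$.

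\begin{lem}\label{lem_reduction}
The $\mathbb G$-stopping times $\tau\leq\zeta$ are exactly the times $x^\alpha I_\nu$, where $\nu$ is an $\mathbb H$-stopping time. For such a pair,
\[
\int_0^\tau F\big((s\vee\overline X_t)/X_t\big)\dd t=x^\alpha\int_0^{\nu\wedge\mathbf e}\e^{\alpha\xi_u}f\big(Y_u^{\log(s/x)}\big)\dd u,
\]
where $f(y):=1-2\P(\overline\xi_\infty>y)$. The same holds for the integral in~\eqref{problem_min}, with $\xi$, $\e^{\alpha\xi_u}$ and $s/x$ replaced by $\hat\xi$, $\e^{-\alpha\hat\xi_u}$ and $x/i$.
\end{lem}
\begin{proof}
Given $\tau$, put $\nu=\int_0^\tau X_t^{-\alpha}\dd t$. Then $\tau=x^\alpha I_\nu$ and $\{\nu\leq u\}=\{\tau\leq x^\alpha I_u\}\in\mathcal H_u$. Given $\nu$, the event $\{x^\alpha I_\nu<t\}$ is the union of $\{\zeta<t\}$ and the events $\{\nu<u,\,x^\alpha I_u<t\}$ with $u$ rational, all of which lie in $\mathcal G_t$. The formulas follow from~\eqref{lamperti} by the substitution $t=x^\alpha I_u$.
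\end{proof}

\section{The one-dimensional optimal stopping problem}\label{sec_one}
\subsection{Setting and formulation}
In this section $\xi$ is any killed L\'evy process, with respect to some filtration, such that $\overline\xi_\infty<\infty$, and $\beta$ is any real number. Put
\[
\omega_t:=\e^{\beta\xi_t}1_{\{t<\mathbf e\}},\qquad\omega_\infty:=0,\qquad f(y):=1-2\P(\overline\xi_\infty>y).
\]
Let $\mathcal M$ be the set of stopping times $\nu$ with $m(\nu):=\E\int_0^\nu\omega_t\dd t<\infty$. The problem is
\begin{equation}\label{problem_one}
V(y):=\inf_{\nu\in\mathcal M}J_y(\nu),\qquad J_y(\nu):=\E\int_0^\nu\omega_tf(Y^y_t)\dd t,\qquad y\geq0 .
\end{equation}
Since $f$ and $y\mapsto Y_t^y$ are non-decreasing, so is $V$. We write
\[
\nu_k:=\inf\{t\geq0:Y^y_t\geq k\}\leq\mathbf e,\qquad m_k(y):=m(\nu_k).
\]

Let $\xi'$ be a copy of $\xi$ and $S$ a copy of $\overline\xi_\infty$, independent of each other and of the given filtration. Define $\omega'$ from $\xi'$, put $Z:=S+\xi'$, and for $k\geq0$ set
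\begin{gather*}
\sigma_k:=\inf\{s\geq0:Z_s\notin(0,k]\},\\
g(k):=\E[\omega'_{\sigma_k};Z_{\sigma_k}>0],\qquad A_k(y):=\E\int_0^{\sigma_k}\omega'_s1_{\{Z_s>y\}}\dd s .
\end{gather*}
We have $\E[\sigma_k]<\infty$ (if $\xi\equiv0$ then $\sigma_k=0$), and $|\xi'|\leq k$ before $\sigma_k$. Thus $A_k(y)$ is finite. It is non-decreasing in $k$, non-increasing in $y$, and zero for $y\geq k$. On $\{Z_{\sigma_k}>0\}$ we have $Z_{\sigma_k}\geq k$ and $\xi'_{\sigma_k}\geq0$. Also $g(0)=\P(S>0)$.

\begin{lem}\label{lem_g}
\begin{enumerate}
\item If $g(k)<\infty$, then $g(j)<\infty$ for all $j<k$.
\item For every $k\geq0$ we have $g(k)\leq\liminf_{j\downarrow k}g(j)$.
\item If $\xi$ is not compound Poisson, $k>0$ and $g(k)<\infty$, then $g(k-)=g(k)$ and $A_{k-}=A_k$.
\item If $\beta\leq0$ or $\psi(\beta)<0$, then $g(k)\to0$ as $k\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $Z_{\sigma_j}\in(0,k]$, then $|\xi'_{\sigma_j}|\leq k$. If $Z_{\sigma_j}>k$, then $\sigma_j=\sigma_k$. Hence
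\begin{equation}\label{dominate}
\omega'_{\sigma_j}1_{\{Z_{\sigma_j}>0\}}\leq\e^{|\beta|k}+\omega'_{\sigma_k}1_{\{Z_{\sigma_k}>0\}}.
\end{equation}

(ii) On $\{Z_{\sigma_k}>0\}$ we have $\sigma_k=\inf\{s:Z_s>k\}$, so $\sigma_j\downarrow\sigma_k$ as $j\downarrow k$. Use right-continuity and Fatou's lemma.

(iii) The monotone function $z\mapsto\inf\{s\geq0:\xi'_s>z\}$ has at most countably many discontinuities. By independence and Lemma~\ref{lem_atoms}, $k-S$ is almost surely not one of them on $\{S>0\}$. On $\{S=0\}$ all the $\sigma_j$ vanish. So $\sigma_j\uparrow\sigma_k$ almost surely as $j\uparrow k$, which gives $A_{k-}=A_k$. By quasi-left-continuity, $Z_{\sigma_j}\to Z_{\sigma_k}$. Since $Z_{\sigma_j}\notin(0,j)$, the indicators in~\eqref{dominate} converge too, and dominated convergence applies.

(iv) If $\beta\leq0$, then $g(k)\leq\P(S+\overline\xi{}'_\infty\geq k)$. If $\psi(\beta)<0$, then~\eqref{esscher} gives $g(k)\leq\E^\beta[\exp(\psi(\beta)\inf\{s:Z_s>k\})]$. Here and below, $S$ keeps its law under $\P^\beta$. Both bounds tend to zero.
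\end{proof}

\subsection{Solution when the value is finite}
The following lemma is the key step. Its proof is a version of the usual argument for combining a duality relation with stopping times; compare Section~4.4 of~\cite{EK}.

\begin{lem}\label{lem_key}
Let $y,k\geq0$ with $g(k)<\infty$. For every $\nu\in\mathcal M$,
\begin{equation}\label{key}
J_y(\nu)\geq\big(1-2g(k)\big)m(\nu)-2A_k(y)+2\E[\omega_\nu A_k(Y^y_\nu)],
\end{equation}
with equality if $\nu\leq\nu_k$. In particular, if $m_k(y)<\infty$, then
\begin{equation}\label{threshold_cost}
J_y(\nu_k)=\big(1-2g(k)\big)m_k(y)-2A_k(y).
\end{equation}
\end{lem}
\begin{proof}
Write $Y=Y^y$ and $\sigma=\sigma_k$. For $\varepsilon>0$ and $n\geq1$ put
\[
H(t,s):=\e^{-\varepsilon(t+s)}\,(\omega_t\omega'_s\wedge n)\,1_{\{Y_t<Z_s,\ \underline Z_s>0\}} .
\]
Take $a\in\{0,\nu\}$ and $b\in\{0,\sigma\}$, and condition on the past of $\xi$ at time $a$ and the past of $Z$ at time $b$. For $u\geq0$, both $H(a+u,b)$ and $H(a,b+u)$ vanish unless $c:=\omega_a\omega'_b>0$ and $\underline Z_b>0$. In that case put $y'=Y_a$ and $z=Z_b$. By the strong Markov property, their conditional means are $\e^{-\varepsilon(a+b+u)}$ times
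\[
\E[c\,\omega_u\wedge n;\ Y_u^{y'}<z]\quad\text{and}\quad\E[c\,\omega_u\wedge n;\ z+\xi_u>y',\ z+\underline\xi_u>0]
\]
respectively. These agree by~\eqref{duality}. Therefore
\[
R(a,b):=\E\int_a^\infty H(t,b)\dd t=\E\int_b^\infty H(a,s)\dd s\leq n/\varepsilon .
\]
Compute $R(0,0)-R(\nu,\sigma)$ once by way of $R(\nu,0)$ and once by way of $R(0,\sigma)$. This gives
\[
\E\int_0^\nu H(t,0)\dd t+\E\int_0^\sigma H(\nu,s)\dd s=\E\int_0^\sigma H(0,s)\dd s+\E\int_0^\nu H(t,\sigma)\dd t .
\]
By Subsection~\ref{sec_duality}, almost surely $\underline Z_s>0$ for $s<\sigma$, and also for $s=\sigma$ if $Z_\sigma>0$. Letting $\varepsilon\downarrow0$ and $n\uparrow\infty$, monotone convergence yields
\begin{equation}\label{green}
\E\int_0^\nu\omega_t1_{\{Y_t<S\}}\dd t+\E[\omega_\nu A_k(Y_\nu)]=A_k(y)+\E\int_0^\nu\omega_t\,\omega'_\sigma1_{\{Y_t<Z_\sigma\}}\dd t .
\end{equation}
The first term equals $(m(\nu)-J_y(\nu))/2$. The last term is at most $g(k)m(\nu)$, because $Y_t\geq0$. It equals $g(k)m(\nu)$ if $\nu\leq\nu_k$, because then $Y_t<k\leq Z_\sigma$ for $t<\nu$ on $\{Z_\sigma>0\}$. This proves~\eqref{key} and the case of equality. Finally, $\omega_{\nu_k}A_k(Y_{\nu_k})=0$, which gives~\eqref{threshold_cost}.
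\end{proof}

The quantity $m_k(y)$ can be infinite. We control it by using the lemma at two levels.

\begin{lem}\label{lem_mean}
Let $0<j<k$, $g(k)<\infty$ and $y\geq0$. Then
\begin{align}
\big(g(j)-g(k)\big)m_j(y)&\leq A_k(y)-A_j(y)&&\text{if }g(j)>g(k),\label{mean1}\\
\big(g(j)-g(k)\big)m_k(y)&\geq A_k(y)-A_j(y)&&\text{if }m_k(y)<\infty.\label{mean2}
\end{align}
\end{lem}
\begin{proof}
The time $\nu=\nu_j\wedge n\wedge\inf\{t:|\xi_t|>n\}$ lies in $\mathcal M$, and for it~\eqref{key} is an equality at both levels $j$ and $k$. Subtracting,
\[
\big(g(j)-g(k)\big)m(\nu)=A_k(y)-A_j(y)-\E[\omega_\nu(A_k-A_j)(Y^y_\nu)]\leq A_k(y)-A_j(y).
\]
Let $n\to\infty$ to get~\eqref{mean1}. For~\eqref{mean2}, compare~\eqref{threshold_cost} with~\eqref{key} at level $j$ for $\nu=\nu_k$.
\end{proof}

\begin{theorem}\label{thm_finite}
Suppose that $g(k)\leq1/2$ for some $k\geq0$. Then there is a smallest such value, $k^*$. If $k^*=0$, then $V=0$. If $k^*>0$, the following statements hold.
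\begin{enumerate}
\item The function $g$ is finite and non-increasing on $(0,k^*]$. If $\lambda$ is the smallest number in $[0,1]$ with $\lambda g(k^*)+(1-\lambda)g(k^*-)=1/2$, then
\[
V=-2\big(\lambda A_{k^*}+(1-\lambda)A_{k^*-}\big).
\]
\item For $j<k^*$ we have $\nu_j\in\mathcal M$. As $j\uparrow k^*$,
\[
J_y(\nu_j)\to V(y)\qquad\text{and}\qquad\frac{A_{k^*}(y)-A_j(y)}{g(j)-g(k^*)}\to m_{k^*}(y).
\]
Every optimal $\nu$ satisfies $\nu\geq\nu_{k^*}$ almost surely, and $\nu_{k^*}$ is optimal if $m_{k^*}(y)<\infty$.
\item If $\inf g<1/2$, then $m_{k^*}(y)<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
The minimum exists by Lemma~\ref{lem_g}(ii). If $k^*=0$, then $f\geq0$ and so $V=0$. Let $k^*>0$.

\medskip\noindent\textbf{Integrability.}
For $0<j<k^*$ we have $\infty>g(j)>1/2\geq g(k^*)$, so $m_j(y)<\infty$ by~\eqref{mean1}. Since $m_j(0)>0$, inequality~\eqref{mean2} shows that $g$ is non-increasing on $(0,k^*)$. Thus $g(k^*-)\geq1/2\geq g(k^*)$ and $\lambda$ is well defined.

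By quasi-left-continuity, $\nu_j\uparrow\nu_{k^*}$ almost surely as $j\uparrow k^*$, so $m_j(y)\uparrow m_{k^*}(y)$. By Lemma~\ref{lem_mean}, the ratio in (ii) lies between $m_j(y)$ and $m_{k^*}(y)$, so it has the stated limit. If $g(k)<1/2$ for some $k$, then $k\geq k^*$, and~\eqref{mean1} gives $m_j(y)\leq A_k(y)/(1/2-g(k))$ for all $j<k^*$. This proves (iii).

\medskip\noindent\textbf{Lower bound.}
Put $A^*:=\lambda A_{k^*}+(1-\lambda)A_{k^*-}$. Take $\lambda$ times~\eqref{key} at $k=k^*$, and add $1-\lambda$ times its limit as $k\uparrow k^*$. The terms containing $m(\nu)$ cancel, leaving
\begin{equation}\label{lower}
J_y(\nu)\geq-2A^*(y)+2\E[\omega_\nu A^*(Y^y_\nu)],\qquad\nu\in\mathcal M.
\end{equation}
In particular, $V\geq-2A^*$.

\medskip\noindent\textbf{Upper bound.}
By~\eqref{threshold_cost}, $J_y(\nu_j)\leq-2A_j(y)$ for $j<k^*$. If $\lambda=0$, this and~\eqref{lower} give $J_y(\nu_j)\to-2A^*(y)$.

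If $\lambda>0$, then $g(k^*-)>g(k^*)$, so $m_{k^*}(y)<\infty$ by~\eqref{mean1}. Dominated convergence gives $J_y(\nu_j)\to J_y(\nu_{k^*})$. Hence~\eqref{threshold_cost} provides two expressions,
\begin{align*}
J_y(\nu_{k^*})&=\big(1-2g(k^*)\big)m_{k^*}(y)-2A_{k^*}(y)\\
&=\big(1-2g(k^*-)\big)m_{k^*}(y)-2A_{k^*-}(y).
\end{align*}
Their average with weights $\lambda$ and $1-\lambda$ is $-2A^*(y)$.

In both cases $V(y)=-2A^*(y)=\lim_jJ_y(\nu_j)$. Whenever $m_{k^*}(y)<\infty$, this limit is $J_y(\nu_{k^*})$, so $\nu_{k^*}$ is optimal.

\medskip\noindent\textbf{Minimality.}
For $z<j<k^*$ we have $V(z)\leq(1-2g(j))m_j(z)<0$. Thus $A^*>0$ on $[0,k^*)$. If $\nu$ is optimal, the expectation in~\eqref{lower} vanishes, so almost surely $\nu\geq\mathbf e$ or $Y_\nu^y\geq k^*$. Either alternative gives $\nu\geq\nu_{k^*}$.
\end{proof}

\subsection{The case of an infinite value}
We now prove the converse. In the main case we use a rule that, at times $h,2h,\dots$, stops the paths with the largest values of $Y$, in such a way that the expected weight of the remaining paths is always one. A similar cutting scheme appears in the study of branching with selection~\cite{DFPS}.

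\begin{theorem}\label{thm_infinite}
If $g(k)>1/2$ for all $k\geq0$, then $V\equiv-\infty$. The same conclusion holds if $\beta>0$, $\psi(\beta)=\infty$ and $g(0)>1/2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_g}(iv), we have $\beta>0$ and $r:=\psi(\beta)\in[0,\infty]$. Also $\P(S>0)>1/2$. As $V$ is non-decreasing, it suffices to treat $y>0$.

Let $\rho:=\inf\{t:\xi_t>y\}$ and choose $t$ with $\P(\rho\leq t)>0$. Before $\rho$ we have $\omega\leq\e^{\beta y}$, and $Y^y_\rho=0$ on $\{\rho<\infty\}$. Let $\eta\in\mathcal M$ be a stopping time of the natural filtration of $\xi$ with $J_0(\eta)<0$. On $\{\rho\leq t,\ \xi_\rho\leq n\}$ apply $\eta$ to the increments of $\xi$ after $\rho$, and on the complement stop at $\rho\wedge t$. This rule belongs to $\mathcal M$. Letting $n\to\infty$, we get
\begin{equation}\label{restart}
V(y)\leq t\e^{\beta y}+\E[\omega_\rho;\rho\leq t]\,J_0(\eta).
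\end{equation}

\medskip\noindent\textbf{The case $r=\infty$.}
Choose $\varepsilon>0$ with $f(\varepsilon)<0$, and let $\eta$ be the minimum of $1$ and the first time at which $Y^0\geq\varepsilon$ or $\xi>1$. Then $\eta\in\mathcal M$ and $J_0(\eta)<0$. With positive probability, the first jump of $\xi$ larger than $2y$ occurs before time $t$, and $\xi$ stays in $[-y,y]$ until then. On that event $\rho$ is the time of the jump. The size $\Delta$ of the jump is independent of the event, and $\E[\e^{\beta\Delta}]=\infty$. Thus $\E[\omega_\rho;\rho\leq t]=\infty$ and $V(y)=-\infty$. This case used only $g(0)>1/2$, so the second assertion is proved as well.

\medskip
From now on $r<\infty$, so $\xi$ drifts to $+\infty$ under $\P^\beta$. By~\eqref{restart}, it is enough to find bounded stopping times of $\xi$ along which $J_0\to-\infty$. Put
\[
p(x):=\P^\beta(x+\underline\xi_\infty>0),
\]
and note that $p(x)\to1$ as $x\to\infty$.

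\medskip\noindent\textbf{The case $r=0$.}
By~\eqref{esscher} we have $g\leq1$, and Lemma~\ref{lem_key} gives
\[
J_0(\nu_k\wedge n)\leq\big(1-2g(k)\big)\E^\beta[\nu_k\wedge n]-2A_k(0)\,\P^\beta(\nu_k\leq n).
\]
As $n\to\infty$, the right-hand side tends to $-\infty$ if $\P^\beta(\nu_k=\infty)>0$. Otherwise its limit is at most $-2A_k(0)$. Since $S$ is unbounded, $\E[p(S)]>0$, and hence
\[
\lim_{k\to\infty}A_k(0)=\int_0^\infty\P^\beta(\underline Z_s>0)\dd s=\infty.
\]

\medskip\noindent\textbf{The case $0<r<\infty$.}
For bounded Borel $u:(0,\infty)\to[0,\infty)$ put
\[
Q_tu(x):=\E[\omega_t\,u(x+\xi_t);\ x+\underline\xi_t>0],\qquad x\geq0.
\]
If $u(x)=\mu[0,x)$ for a finite measure $\mu$ on $[0,\infty)$, then~\eqref{duality} gives
\begin{equation}\label{cdf}
Q_tu(x)=\int\mu({\rm d}y)\,\E[\omega_t;Y^y_t<x].
\end{equation}
Fix $h>0$ and define $u_0:=1$ and $u_{n+1}:=1\wedge Q_hu_n$. By induction, each $u_n$ is a non-decreasing function and $u_{n+1}\leq u_n$. The limit $u^h$ is non-decreasing and satisfies $u^h=1\wedge Q_hu^h$.

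\smallskip\noindent\emph{Step 1: a stopping rule.}
We construct a randomised stopping time $\eta$ with values in $\{h,2h,\dots,\infty\}$ such that
\begin{equation}\label{selection}
\E[\omega_{nh};\ \eta>nh,\ Y^0_{nh}<x]=u_n(x),\qquad x>0,\ n\geq0.
\end{equation}
This holds for $n=0$. Suppose that it holds for $n$. By~\eqref{cdf}, the measure
\[
\E[\omega_{(n+1)h};\ \eta>nh,\ Y^0_{(n+1)h}\in\cdot\,]
\]
gives mass $Q_hu_n(x)$ to $[0,x)$. It dominates the measure that gives mass $1\wedge Q_hu_n(x)$ to $[0,x)$. Let $d_n\leq1$ be the density of the second measure with respect to the first. At time $(n+1)h$, continue with probability $d_n(Y^0_{(n+1)h})$, using an independent uniform variable. Then~\eqref{selection} holds for $n+1$.

Since $u^h\leq u_j\leq1$, equations~\eqref{cdf} and~\eqref{selection} give
\begin{equation}\label{step_cost}
J_0(\eta\wedge nh)\leq\sum_{j=0}^{n-1}\int_0^h\big(\e^{rs}-2\E[Q_su_j(S)]\big)\dd s\leq nh\,c_h,
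\end{equation}
where
\[
c_h:=\e^{rh}-2\int_0^1\E[Q_{\theta h}u^h(S)]\dd\theta.
\]
The cost of a randomised rule is an average over the uniform variables, so some ordinary stopping time bounded by $nh$ has cost at most $nh\,c_h$. It remains to find $h$ with $c_h<0$.

\smallskip\noindent\emph{Step 2: the set where $u^h=1$.}
By~\eqref{esscher}, $Q_hp=\e^{rh}p$. Induction gives $u^h\geq p$, and then $u^h\geq1\wedge\e^{rh}p$. So $D_h:=\{x>0:u^h(x)=1\}$ is a non-empty half-line. Let $\kappa_h$ be its left endpoint.

For $x>0$, let $\rho_h(x)$ be the first time in $\{0,h,2h,\dots\}$ at which $x+\xi\in D_h$. Outside $D_h$ we have $u^h=Q_hu^h$. Hence the sequence $\omega_{nh}u^h(x+\xi_{nh})1_{\{x+\underline\xi_{nh}>0\}}$, stopped at time $\rho_h(x)$, is a non-negative martingale. It follows that
\begin{equation}\label{u_lower}
u^h(x)\geq\E\big[\omega_{\rho_h(x)};\ \rho_h(x)<\infty,\ x+\underline\xi_{\rho_h(x)}>0\big].
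\end{equation}
Under $\P^\beta$, the time $\rho_h(x)$ is finite and at least $\inf\{t:\xi_t\geq\kappa_h-x\}$. By~\eqref{esscher} and~\eqref{u_lower},
\[
1\geq\E^\beta\big[\exp\big(r\inf\{t:\xi_t\geq\kappa_h-x\}\big);\ x+\underline\xi_\infty>0\big].
\]
Taking $x$ with $p(x)>0$, we see that $\sup_h\kappa_h<\infty$. Let $h\downarrow0$ along a sequence for which $\kappa_h\to\kappa\in[0,\infty)$.

\smallskip\noindent\emph{Step 3: passage to the limit.}
For $x>0$ put $T:=\inf\{t\geq0:x+\xi_t>\kappa\}$ and
\[
u^*(x):=\E[\omega_T;\ T<\infty,\ x+\underline\xi_T>0],
\]
so that $g(\kappa)=\E[u^*(S);S>0]$. We claim that
\begin{equation}\label{liminf}
\liminf_hu^h(x_h)\geq u^*(x)\qquad\text{whenever }x_h\to x>0.
\end{equation}
Since $u^h$ is non-decreasing, we may replace $x_h$ by $x_h\wedge(x+\kappa_h-\kappa-h)$. Then $\kappa_h-x_h>\kappa-x$, and so $\rho_h(x_h)\geq T$.

Suppose that $T<\infty$ and let $\delta>0$. By right-continuity, $[T,T+\delta]$ contains an interval of positive length on which $\inf(x+\xi)>\kappa$. For small $h$ this interval contains a multiple of $h$, and $x_h+\xi>\kappa_h$ there. Thus $\rho_h(x_h)\to T$ from the right. Now~\eqref{liminf} follows from~\eqref{u_lower}, right-continuity and Fatou's lemma.

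For $\theta\in[0,1]$ we have $\xi_{\theta h}\to0$ and $\underline\xi_{\theta h}\to0$ almost surely. Hence~\eqref{liminf} and Fatou's lemma give $\liminf_hQ_{\theta h}u^h(x)\geq u^*(x)$. One more application of Fatou's lemma gives
\[
\limsup_hc_h\leq1-2g(\kappa)<0.
\]
Fix $h$ with $c_h<0$ and let $n\to\infty$ in~\eqref{step_cost}.
\end{proof}

\section{Proofs of main results}\label{sec_proofs}
\begin{proof}[Proof of Theorem~\ref{thm_max}]
Apply Section~\ref{sec_one} to the Lamperti process $\xi$, with $\beta=\alpha$, $y=\log(s/x)$ and $k=\log K$. By Lemma~\ref{lem_reduction}, $v(x,s)=x^\alpha V(y)$, the time $\tau_K$ corresponds to $\nu_k$, and $E_x[\tau_K]=x^\alpha m_k(y)$. Since $\log M$ has the law of $S$, the time change~\eqref{lamperti} gives $G(K)=g(k)$ and $U_K(s/x)=A_k(y)$. The assertions now follow from Theorems~\ref{thm_finite} and~\ref{thm_infinite}, together with Lemma~\ref{lem_g}(iii) for~\eqref{value_simple} and Lemma~\ref{lem_g}(iv) for the last statement.
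\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_range}]
We keep the notation of the previous proof, and write $g_\alpha$ to show the dependence on $\alpha$.

(i) Since $\xi'_{\sigma_k}\geq0$ on $\{Z_{\sigma_k}>0\}$, the quantity $g_\alpha(k)$ is non-decreasing in $\alpha$. This gives the first claim. The second follows from Theorem~\ref{thm_infinite} and $g_\alpha(0)=\P(S>0)$.

For the other two parts, let $\theta>0$ with $\psi(\theta)<\infty$. Stop the martingale $\e^{\theta\xi'_t}-\psi(\theta)\int_0^t\e^{\theta\xi'_u}\dd u$ at $\sigma_k\wedge t$ and let $t\to\infty$. As $\xi'$ is bounded before $\sigma_k$, this shows that $\E[\exp(\theta\xi'_{\sigma_k})]$ is finite, and equal to one if $\psi(\theta)=0$. So if $\gamma>0$ and $\psi(\gamma)=0$, then
\begin{equation}\label{cramer}
g_\gamma(k)=1-\E[\exp(\gamma\xi'_{\sigma_k});Z_{\sigma_k}\leq0]\geq1-\E[\e^{-\gamma S};Z_{\sigma_k}\leq0].
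\end{equation}
Equality holds if $\xi$ is unkilled and has no negative jumps.

(ii) Here $S$ is exponential with parameter $\gamma$, the positive root of $\psi$, and $\psi(\alpha)<0$ if and only if $\alpha<\gamma$. The event $\{Z_{\sigma_k}\leq0\}$ is contained in $\{S\leq k\}$. For $\alpha\geq\gamma$, therefore,
\[
g_\alpha(k)\geq g_\gamma(k)>1-\E[\e^{-\gamma S}]=\tfrac12\qquad\text{for all }k,
\]
and $v=-\infty$. For $\alpha<\gamma$ the value is finite by Theorem~\ref{thm_max}.

(iii) Optional stopping at the first passage above $z>0$ gives $\P(S>z)<\e^{-\gamma z}$. The inequality is strict because the overshoot is positive with positive probability. Since $\xi'$ drifts to $-\infty$, equality in~\eqref{cramer} gives
\[
\lim_{k\to\infty}g_\gamma(k)=1-\E[\e^{-\gamma S}]=\int_0^\infty\gamma\e^{-\gamma z}\P(S>z)\dd z<\tfrac12 .
\]
Fix $k$ with $g_\gamma(k)<1/2$. As $g_{\gamma+\varepsilon}(k)<\infty$, dominated convergence yields $\delta\in(0,\varepsilon)$ with $g_{\gamma+\delta}(k)<1/2$. By Theorem~\ref{thm_max}, $\tau^*$ is optimal for $\alpha\leq\gamma+\delta$. For $\alpha\in[\gamma,\gamma+\delta]$ we have $0\leq\psi(\alpha)<\infty$, so~\eqref{lamperti}, \eqref{duality} and~\eqref{esscher} give
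\[
E_1[\Theta]=\int_0^\infty\E[\omega_t;Y_t^0<S]\dd t=\int_0^\infty\e^{\psi(\alpha)t}\,\P^\alpha(S+\underline\xi_t>0)\dd t.
\]
This is infinite because $\xi$ drifts to $+\infty$ under $\P^\alpha$ and $S$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_min}]
Apply Section~\ref{sec_one} to $\hat\xi$, with $\beta=-\alpha$, $y=\log(x/i)$ and $k=\log K$. Now $S$ has the law of $-\log\hat M$. As before, $\hat v(x,i)=x^\alpha V(y)$, $\hat G(K)=g(k)$ and $\hat U_K(x/i)=A_k(y)$. Since $\beta<0$, Lemma~\ref{lem_g}(iv) gives $\inf g=0$. Theorem~\ref{thm_finite} and Lemma~\ref{lem_g}(iii) give all the assertions.
\end{proof}

\section{Examples}\label{sec_examples}
Our first two examples extend the golden ratio rule. Let $L$ be a strictly stable process of index $\alpha\in(0,2]$ with non-monotone paths, symmetric if $\alpha=1$. Put $a:=\alpha\P(L_1>0)$ and $b:=\alpha-a$, so that $a,b\in(0,1]$. Normalise $L$ to have characteristic exponent $(-{\rm i}\theta)^a({\rm i}\theta)^b$. The process $L$ \emph{conditioned to stay positive} is the Doob transform, by the function $x^b$, of $L$ killed on leaving $(0,\infty)$. It is a pssMp of index $\alpha$, and $\hat M$ has density $b(1-x)^{b-1}$ on $(0,1)$; see \cite{Chaumont,KP}. Whenever $L$ has positive jumps, $\psi(\alpha)=\infty$.

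\begin{cor}\label{cor_stable}
Let $X$ be $L$ conditioned to stay positive. Then $\hat K^*=1/c$, where $c$ is the unique solution in $(0,1)$ of
\begin{equation}\label{stable_eq}
\frac{b(\alpha+b)}{\alpha}\int_0^c(1-u)^{b-1}\,\hyp(-b,b+1;\alpha+1;u)\dd u=\frac12 .
\end{equation}
For $i\leq x\leq\hat K^*i$,
\[
\hat v(x,i)=-\frac{2b\,\Gamma(\alpha)\,x^\alpha}{\Gamma(a)\Gamma(\alpha+b)}\int_c^{i/x}z^b(1-z)^b\int_c^z\frac{(z-u)^{a-1}(1-u)^{b-1}}{u^{\alpha}}\dd u\dd z .
\]
If $L$ has no negative jumps, then $\hat K^*=(\alpha+1+\sqrt{\alpha^2+1})/\alpha$.
\end{cor}
\begin{proof}
We use the beta integral
\begin{equation}\label{beta}
\int_u^c\frac{(z-u)^{r_1-1}(c-z)^{r_2-1}}{|x-z|^{r_1+r_2}}\dd z=B(r_1,r_2)\frac{(c-u)^{r_1+r_2-1}}{|x-c|^{r_1}|x-u|^{r_2}},\qquad x\notin[u,c].
\end{equation}
Let $K>1$, $c=1/K$ and $p>0$. Let $T$ be the exit time of $L$ from $[c,1)$, and put $D(x):=\E_x[L_T^{p+b};0<L_T\leq c]$ for $0<x<1$. Scaling and the Doob transform give
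\[
\hat G_p(K):=E_1\big[X_{\hat T_K}^p;\hat MX_{\hat T_K}<1\big]=\int_0^1b(1-x)^{b-1}x^{-p-b}D(x)\dd x .
\]
Define
\[
w_p(u):=\frac{u^p\,\hyp(a,p+b+1;p+1;u)}{B(p+1,b)}.
\]
Termwise integration shows that
\begin{equation}\label{abel}
z^{p+b}(1-z)^{-a}=\int_0^z(z-u)^{b-1}w_p(u)\dd u,\qquad0<z<1.
\end{equation}
We claim that
\[
D(x)=(1-x)^a\int_0^{c\wedge x}(x-u)^{b-1}w_p(u)\dd u.
\]
For $x<c$ this is~\eqref{abel}. Let $x>c$. If $b=1$, then $L$ has no negative jumps and $\P_x(L_T=c)=((1-x)/(1-c))^a$, so the claim again follows from~\eqref{abel}. If $b<1$, Rogozin's formula \cite{Rogozin,KP} states that
\[
\P_x(L_T\in{\rm d}z)=\frac{\sin\pi b}{\pi}\,\frac{(x-c)^b(1-x)^a}{(c-z)^b(1-z)^a(x-z)}\dd z,\qquad z<c.
\]
Insert~\eqref{abel} and use~\eqref{beta} with $(r_1,r_2)=(b,1-b)$. This proves the claim, and Fubini's theorem gives
\begin{equation}\label{Gp}
\hat G_p(K)=b\int_0^cw_p(u)\int_u^1\frac{(x-u)^{b-1}(1-x)^{\alpha-1}}{x^{p+b}}\dd x\dd u .
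\end{equation}
For $p=\alpha$, the inner integral equals $B(b,\alpha)(1-u)^{\alpha+b-1}u^{-\alpha}$ by~\eqref{beta}. Euler's transformation gives
\[
(1-u)^\alpha\,\hyp(a,\alpha+b+1;\alpha+1;u)=\hyp(-b,b+1;\alpha+1;u).
\]
Hence $\hat G(K)$ is the left-hand side of~\eqref{stable_eq}. The integrand is positive, so the root provided by Theorem~\ref{thm_min} is unique. For $b=1$ the equation reads $2c^2-2(\alpha+1)c+\alpha=0$, which gives the last assertion.

The potential density of $L$ killed at $T$ is, for $x,z\in(c,1)$,
\[
\frac{(1-x)^a(1-z)^b}{\Gamma(a)\Gamma(b)}\int_c^{x\wedge z}\frac{(x-u)^{b-1}(z-u)^{a-1}}{(1-u)^{\alpha}}\dd u .
\]
After a change of variables, this is the formula of~\cite{KW} for two-sided jumps and Theorem~8.7 of~\cite{Kyp} otherwise. To obtain $\hat U_K(w)$, multiply it by $b(1-x)^{b-1}x^{-\alpha-b}z^b$ and integrate over $c<x<1$ and $c<z<1/w$. The integral in $x$ is the one just evaluated, and the formula for $\hat v$ follows.
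\end{proof}

For $\alpha=2$ we recover the value $\hat K^*=(3+\sqrt5)/2$ of~\cite{GHP}, which describes the closest approach of three-dimensional Brownian motion to the origin. Here is the corresponding rule for the Cauchy process.

\begin{cor}
Let $X$ be the norm of the isotropic Cauchy process in $\R^3$. Then $\hat K^*=1/t$, where $t$ is the unique solution in $(0,1)$ of
\begin{equation}\label{cauchy_eq}
\arcsin t-\big(\sqrt{1-t^2}-t\arccos t\big)\artanh t=\frac\pi4 .
\end{equation}
Numerically, $\hat K^*\approx1.287$.
\end{cor}
\begin{proof}
Here $\alpha=1$. Let $\psi^\uparrow$ be the exponent of the Lamperti process of the one-dimensional Cauchy process conditioned to stay positive. By \cite{CPP,KP},
\[
\psi(2\theta)=-\frac{2\,\Gamma(\frac12-\theta)\Gamma(\frac32+\theta)}{\Gamma(-\theta)\Gamma(1+\theta)}=2\psi^\uparrow(\theta).
\]
So $X^2$ is a time change of that conditioned process; see also~\cite{KO} on this relation. Consequently $\hat G(1/t)$ is given by~\eqref{Gp} with $a=b=p=1/2$ and $c=t^2$. At $u=z^2$, the inner integral in~\eqref{Gp} is $(2/z)\arccos z$, and
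\[
w_{1/2}(z^2)=\frac2\pi\sum_{n\geq0}\frac{n+1}{2n+1}z^{2n+1}=\frac1\pi\,(z\artanh z)' .
\]
Hence $\hat G(1/t)=\frac2\pi\int_0^t(z\artanh z)'\arccos z\dd z$, which is strictly increasing in $t$. Two integrations by parts show that the integral is the left-hand side of~\eqref{cauchy_eq}.
\end{proof}

The last example shows that all three outcomes in Theorem~\ref{thm_max} occur.

\begin{cor}\label{cor_exp}
Let $\xi_t+t$ be a compound Poisson process of rate $2$ with positive exponential jumps of mean $1/3$, so that $\psi(\alpha)<0$ only for $\alpha<1$. There is $\alpha_c\in(4/3,3/2)$ with the following properties. If $\alpha<\alpha_c$, then $\tau^*$ is optimal. If $\alpha=\alpha_c$, then $v(x,x)$ is finite but not attained. If $\alpha>\alpha_c$, then $v\equiv-\infty$.
\end{cor}
\begin{proof}
We have $\psi(\theta)=\theta(\theta-1)/(3-\theta)$ for $\theta<3$, and overshoots are exponential with mean $1/3$. Optional stopping of $\e^{\xi}$ shows that $P_1(M>w)=2/(3w)$ for $w\geq1$. It also shows that, started from $w\in(1,K]$, the process $X$ leaves $(1,K]$ upwards with probability $2(w-1)/(3K-2)$. For $\alpha<3$, therefore,
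\[
G(K)=\frac2{3K}+\frac{4K^\alpha}{(3-\alpha)(3K-2)}\int_1^K\frac{w-1}{w^{\alpha+2}}\dd w .
\]
Differentiating shows that $G'(K)$ is a positive multiple of $3(\alpha-1)K-2\alpha$. For $1<\alpha<3$, the unique minimiser of $G$ is thus $K_\alpha:=2\alpha/(3\alpha-3)>1$. The minimum is continuous and strictly increasing in $\alpha$. It is approximately $0.490$ at $\alpha=4/3$ and $0.525$ at $\alpha=3/2$, so it equals $1/2$ at exactly one $\alpha_c$ in between. Since $G$ is non-decreasing in $\alpha$, Theorem~\ref{thm_max} settles the cases $\alpha\neq\alpha_c$.

At $\alpha=\alpha_c$ we have $K^*=K_\alpha$, so $G(K)-G(K^*)=O((K^*-K)^2)$. On the other hand,
\[
U_{K^*}(1)-U_K(1)\geq E_1[T_{K^*};K<M\leq K^*]\geq C(K^*-K)
\]
for some $C>0$ and all $K<K^*$ close to $K^*$. The last bound holds because $M$ has a positive continuous density near $K^*$, and $\xi_t=-t$ up to its first jump. Hence the limit in~\eqref{mean_tau} is infinite for $s=x$.
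\end{proof}

\begin{rem}
Let $\xi$ be spectrally negative, with $q$-scale function $W^{(q)}$, and let $\gamma$ be the positive root of $\psi$. Put $W_\alpha(z):=\e^{-\alpha z}W^{(q)}(z)$. The two-sided exit formula gives
\[
G(\e^k)=\e^{-\gamma k}+\frac1{W_\alpha(k)}\int_0^k\gamma\e^{-\gamma z}W_\alpha(z)\dd z .
\]
After an integration by parts, $G(\e^k)=1/2$ becomes
\[
\int_0^k(1-2\e^{-\gamma z})W_\alpha'(z)\dd z=W^{(q)}(0+).
\]
This is the equation found in~\cite{BKO}, whose optimal constant is the reciprocal of our $K^*$.
\end{rem}

\end{document}
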